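\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Qbb}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{\scshape The excluded minor for tameness\\ in binary thin sums matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowler and Carmesin characterised the tame thin sums matroids over a finite field by their finite minors, and asked whether every binary thin sums matroid is tame. We show that the answer is no, and that there is exactly one obstruction: there is a countable matroid $Q$ such that a binary thin sums matroid is tame if and only if it has no minor isomorphic to $Q$.

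A series extension of $Q$ is a thin sums matroid over every field, while $Q$ itself is a thin sums matroid over none. Thus the class of thin sums matroids is not closed under taking minors, which answers a question of Afzali and Bowler. We also prove that, over any finite field, its largest minor closed subclass consists precisely of its tame members.
\end{abstract}

\section{Introduction}

Linear independence in a vector space only ever produces finite circuits, so it describes few of the infinite matroids axiomatised in \cite{axioms}. Bruhn and Diestel \cite{BD} proposed a wider notion of representation, in which an infinite linear combination is allowed as long as it is finite in each coordinate. The matroids represented in this way are the \emph{thin sums matroids}. Over $\Fbb_2$ we call them \emph{binary}.

Their theory has been developed for \emph{tame} matroids, those in which no circuit has infinite intersection with a cocircuit. Afzali and Bowler \cite{AB} proved that the tame thin sums matroids over a field form a class closed under duality and minors. Bowler and Carmesin \cite{BC} proved that a tame matroid belongs to this class, for a finite field $k$, as soon as its finite minors are $k$-representable. In particular, Tutte's characterisation of binary matroids by the excluded minor $U_{2,4}$ \cite{Tutte} holds for tame matroids.

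It has remained unclear what the assumption of tameness leaves out. There is a \emph{wild} (that is, not tame) thin sums matroid over $\Qbb$ \cite{wild}, but its representation uses infinitely many different coefficients. Bowler and Carmesin \cite[Section 3]{BC} asked whether every binary thin sums matroid is tame. Afzali and Bowler \cite[Section 1]{AB} asked whether the class of all thin sums matroids over a field is minor closed. Both questions have negative answers.

\begin{thm}\label{example}
There is a countable wild matroid which is a thin sums matroid over every field. It has a wild minor $Q$ which is not a thin sums matroid over any field.
\end{thm}

The matroid $Q$ is not new. It is one of the matroids built from a ray of copies of $K_4$ by Bowler, Carmesin and Postle \cite{BCP}, who used them to show that the usual characterisations of binary matroids come apart for wild matroids. What we add is that $Q$ acquires a thin sums representation when suitable edges are subdivided. Our main result says that, over $\Fbb_2$, every counterexample contains this one.

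\begin{thm}\label{main}
A binary thin sums matroid is tame if and only if it has no minor isomorphic to $Q$.
\end{thm}

No assumption is made about the size of the matroid or of its representation. Note that $Q$ is infinite, as it has to be: the minor must record which infinite sets are circuits, and the compactness method of \cite{BC} cannot see this. The proof assembles $Q$ from infinitely many finite pieces. Each piece is found by rerouting a fixed infinite circuit, and the main difficulty is to make sure that the result of all these reroutings is still a circuit. For this we prove a lemma about circuits through three given edges of a finite binary matroid, which shows that a single round of rerouting is always enough.

The first step of the proof works over every finite field. It lets us remove the hypothesis of tameness from the theorem of Bowler and Carmesin in the following way.

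\begin{thm}\label{hereditary}
Let $k$ be a finite field and $M$ any matroid. Then all minors of $M$ are thin sums matroids over $k$ if and only if $M$ is tame and all its finite minors are $k$-representable.
\end{thm}

After the preliminaries in Section 2, we construct the example in Section 3. Section 4 deals with arbitrary finite fields and contains the proof of Theorem \ref{hereditary}. Section 5 is about finite binary matroids. In Section 6 we prove Theorem \ref{main}, and we close with an open problem.

\section{Preliminaries}

\subsection{Basics}

Our terminology follows \cite{Oxley,axioms}, and the elements of a matroid are called \emph{edges}. For every circuit $o'$ of a minor $M/C\backslash D$ there is a circuit $o$ of $M$ with $o'\subseteq o\subseteq o'\cup C$, which we call a \emph{lift} of $o'$. It follows that minors of tame matroids are tame \cite[Section 2]{BC}. If the ground set is split into two parts so that each fundamental circuit of some base lies in one part, then each circuit lies in one part \cite{BW}. So the components of a matroid can be read off from the fundamental circuits of any base.

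A subspace $V$ of $k^E$ \emph{represents} a matroid $M$ on $E$ if every circuit is the support of a member of $V$ and every such support is a union of circuits. We then call the members of $V$ the \emph{vectors} of $M$. The minor $M/C\backslash D$ is represented by the restrictions of those vectors that vanish on $D$, and we always give minors this representation. If $s$ is a base and $x\notin s$, a vector supported on the fundamental circuit of $x$ is a \emph{fundamental vector}. A vector supported in an independent set is zero. Hence the fundamental vectors span the space of vectors that have only finitely many nonzero entries outside $s$.

A set is \emph{null} if it meets the support of every vector finitely. Null sets remain null in minors.

\begin{lem}\label{elim}
Let $V$ represent $M$, let $A\subseteq E$ and $z\notin A$, and let $u$ be a vector with $u(z)\neq0$. Suppose that for each $a\in A$ with $u(a)\neq 0$ there is a vector whose support meets $A+z$ precisely in $a$. Then some vector is nonzero at $z$ and vanishes on $A$.
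\end{lem}

\begin{proof}
The set $E\setminus(A+z)$ spans every edge other than $z$ in the support of $u$. So it spans $z$.
\end{proof}

We shall often reach a contradiction by using this lemma to produce a vector that meets a null set infinitely. This imitates the way in which the Bean graph fails to have an algebraic cycle matroid \cite{Higgs}.

\begin{lem}\label{approx}
Let $V$ represent $M$, let $s$ be a base and let $Z\subseteq E$ be finite. Then every vector $u$ agrees on $Z$ with a finite linear combination of fundamental vectors.
\end{lem}

\begin{proof}
The span of the fundamental vectors does not change if we replace $s$ by a base that differs from it in finitely many edges. So we may assume that $|Z\setminus s|$ is maximal among such bases. Subtracting fundamental vectors, we may also assume that $u$ vanishes on $Z\setminus s$. Suppose that $u(e)\neq0$ for some $e\in Z\cap s$. The rest of the support of $u$ spans $e$, so it contains an edge $x$ not spanned by $s-e$. Then $x\notin s\cup Z$, and the base $s-e+x$ contradicts maximality.
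\end{proof}

\subsection{Thin sums matroids}

Let $(f_e\mid e\in E)$ be a family of functions from a set $\Omega$ to a field $k$. For $\omega\in\Omega$, we call the function $e\mapsto f_e(\omega)$ a \emph{row}. A \emph{thin dependence} is some $u\in k^E$ such that, for each row $r$, only finitely many of the products $u(e)r(e)$ are nonzero and their sum is $0$. If the sets including no support of a nonzero thin dependence are the independent sets of a matroid, then this matroid is a \emph{thin sums matroid} over $k$. Restrictions of thin sums matroids are clearly thin sums matroids. We shall use the following results.

\begin{thm}[Afzali and Bowler \cite{AB}]\label{ABthm}
Let $M$ be a thin sums matroid over $k$.
\begin{enumerate}
\item The support of every thin dependence is a union of circuits.
\item If every row has finite support, then every cocircuit of $M$ is finite.
\item If $M$ is tame, then all its minors are thin sums matroids over $k$.
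\end{enumerate}
\end{thm}

By (1), the space of thin dependences represents $M$. The support of each row is null. If $k$ is finite and $S\subseteq E$ meets the support of each row finitely, then the vectors supported in $S$ form a closed, hence compact, subset of $k^S$. This applies in particular when $S$ is a finite union of circuits.

\section{A wild thin sums matroid}

Let $G$ be the graph with vertices $u_n$ and $v_n$ for $n\geq0$, with the edge $z=u_0v_0$, and with the following edges for each $n\geq1$:
\[
a_n=u_{n-1}u_n,\qquad a_n'=v_{n-1}v_n,\qquad x_n=v_{n-1}u_n,\qquad y_n=u_{n-1}v_n .
\]
We call the $x_n$ and $y_n$ \emph{crossing} edges. Every double ray of $G$ has two disjoint tails, and these cover all vertices from some level on. So for all large $n$ the edges it uses between levels $n-1$ and $n$ are either $a_n,a_n'$ or $x_n,y_n$.

The graph $G$ is the 2-sum of a ray of copies of $K_4$. Call two double rays equivalent if their symmetric difference is finite. Bowler, Carmesin and Postle \cite{BCP} showed that the finite cycles of $G$, together with any union of equivalence classes of double rays, are the circuits of a matroid. We need just one class.

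\begin{dfn}
The matroid $Q$ has as its circuits the finite cycles of $G$ and the double rays of $G$ with only finitely many crossing edges.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{example}]
The set $b$ of non-crossing edges is a circuit of $Q$. The crossing edges together with $z$ form a spanning double ray, which is a base. Each $a_n$ and each $a_n'$ closes a finite cycle through $z$ with this base, so $b$ is the fundamental cocircuit of $z$. Thus $Q$ is wild.

Let $\hat G$ be obtained from $G$ by subdividing each crossing edge once, and let $\hat Q$ be the corresponding series extension of $Q$. It is wild, since it has $Q$ as a minor. Let $k$ be any field. Orient $\hat G$ and take the rows of its signed incidence matrix over $k$. Add one further row: the sum of the rows of all the subdividing vertices. This sum is well defined, and its support is the set of halves of crossing edges.

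The thin dependences are now precisely the flows on $\hat G$ that vanish on all but finitely many of these halves. The support of a nonzero flow has no vertex of degree one, so it includes a finite cycle or a double ray. Conversely, each finite cycle and each double ray supports a flow. Hence the thin sums matroid of these rows is $\hat Q$.

Finally, suppose that $Q$ is a thin sums matroid over some field, and let $r$ be a row. As $b$ is a circuit, $r$ vanishes on $a_n$ and $a_n'$ for all large $n$. Each of $x_n$ and $y_n$ lies in a circuit whose other edges are all of the form $a_j$ or $a'_j$ with $j\geq n$. So $r$ vanishes on $x_n$ and $y_n$ for all large $n$. Thus all rows have finite support. This contradicts Theorem \ref{ABthm}(2), since $b$ is an infinite cocircuit.
\end{proof}

\section{Thin sums matroids over finite fields}

In this section $k$ is a finite field.

\begin{dfn}
A \emph{scaffold} is a triple $(M,o,b)$, where $M$ is a thin sums matroid over $k$, $o$ is a circuit, $b$ is an infinite subset of $o$, and $H=E\setminus b$ is independent.
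\end{dfn}

\begin{lem}\label{scaffold}
Every wild thin sums matroid over $k$ has a restriction which is the matroid of a scaffold in which $b$ is a cocircuit.
\end{lem}

\begin{proof}
Let $o$ be a circuit and $b_0$ a cocircuit such that $b=o\cap b_0$ is infinite. Extend $o\setminus b_0$ to a base $H$ of $E\setminus b_0$, and restrict to $H\cup b$.
\end{proof}

Given a scaffold, choose an edge $z\in b$ and a base $F$ of $M/o$. Then $s=(o-z)\cup F$ is a base of $M$. The edges outside $o\cup F$ are called \emph{chords}. The \emph{trace} of a chord is the restriction to $b$ of its fundamental vector. Since $H$ is independent, the traces are linearly independent. The next lemma holds for every choice of $z$ and $F$.

\begin{lem}\label{lf}
In a scaffold, each edge of $s$ lies in only finitely many fundamental circuits.
\end{lem}

\begin{proof}
Suppose that $e\in s$, and that $x_1,x_2,\ldots$ are distinct chords with fundamental vectors $c_n$ satisfying $c_n(e)=1$. Rescaling the coordinates other than $e$, we may assume that some vector $v$ with support $o$ is constant on $o$, and we scale $v$ so that this constant is $1$. Whenever we pass to a subsequence, we delete all other chords. We first reduce to the case where all vectors are finite combinations of $v$ and the $c_n$.

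Let $S$ be the union of the supports of the $c_n$. If $S$ met the support of each row finitely, then an accumulation point of the sequence $(c_n)$ would be a vector. It would be supported in $s$ and nonzero at $e$, which is impossible. So some null set meets $S$ infinitely. Passing to a subsequence, we find edges $f_n\notin o$ in this null set with $c_n(f_n)\neq0$ and $c_m(f_n)=0$ for $m<n$. By Ramsey's theorem we may assume that $c_m(f_n)$ takes the same value for all $m>n$.

Now delete the chords $x_n$ with $n$ odd. For even $n$, the functional $u\mapsto u(f_n)-u(f_{n+1})$ vanishes on $v$ and on $c_m$ for every even $m\neq n$, but not on $c_n$. By Lemma \ref{approx} it is a nonzero multiple of $u\mapsto u(x_n)$ on all vectors. As the $f_n$ lie in a null set, each vector is nonzero at only finitely many $x_n$. So after renumbering, $v$ and the $c_n$ span the space of vectors.

Let $t\in k^b$ be an accumulation point of the traces, which are distinct. Passing to a subsequence, we find $a_n\in b$ such that $c_n(a_n)\neq t(a_n)$ and $c_m(a_n)=t(a_n)$ for $m>n$. By Ramsey's theorem we may assume that $c_m(a_n)$ equals $\alpha$, $\beta$ or $\gamma$ according as $m<n$, $m=n$ or $m>n$, where $\beta\neq\gamma$. If $\beta=\alpha$, replace each $c_n$ by $c_{n+1}$. In either case the vectors $d_n=c_n-\alpha v$ satisfy $d_n(a_n)\neq0$ and $d_m(a_n)=0$ for $m<n$.

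Let $A$ be the set of the $a_n$. The restrictions of the $d_n$ to $A$ form a basis of the space of finitely supported functions on $A$, whereas $v$ has infinite support on $A$. Hence no nonzero vector vanishes on $A$, the complement of $A$ is a base, and its fundamental vectors are combinations of the $d_n$. By Lemma \ref{approx}, $v$ agrees on $\{z,e\}$ with a combination of the $d_n$. On these two coordinates $v$ equals $(1,v(e))$ and every $d_n$ equals $(0,1)-\alpha(1,v(e))$. The former is not a multiple of the latter, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hereditary}]
If $M$ is tame and its finite minors are $k$-representable, then $M$ is a thin sums matroid over $k$ by \cite[Theorem 1.1]{BC}. So are all its minors, by Theorem \ref{ABthm}(3).

Conversely, suppose that all minors of $M$ are thin sums matroids over $k$. Then the finite ones are $k$-representable. Suppose that $M$ is wild. Take a scaffold as in Lemma \ref{scaffold} and contract $F\cup(o\setminus b)$. In the resulting minor $N$, the set $b$ is a spanning circuit and a cocircuit, and its complement is independent. Choosing a thin sums representation of $N$ makes $(N,b,b)$ a scaffold.

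Let $r$ be the support of a row of this representation. Then $r\cap b$ is finite, and the fundamental circuit of each chord in $r$ must meet $r\cap b$. So $r$ is finite by Lemma \ref{lf}. This contradicts Theorem \ref{ABthm}(2), as $b$ is infinite.
\end{proof}

\section{Circuits through three edges}

From now on we work over $\Fbb_2$. We identify vectors with their supports, so that $+$ denotes symmetric difference. In this section all matroids are finite and binary, and we call their vectors \emph{cycles}.

Seymour \cite{Seymour} described when three edges of a sufficiently connected binary matroid lie in a common circuit; see \cite{GGW} for recent work over other fields. We need information of a different kind, about how such a circuit can be chosen, and we prove it directly.

\begin{lem}\label{three}
Let $C$ be a circuit of $L$ containing distinct edges $p$ and $q$. Let $x_1,x_2,x_3$ be distinct edges outside $C$ that are spanned by $C$ and lie in a common circuit $C'$. Then some circuit contains $p$, $q$ and one of the $x_i$.
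\end{lem}

\begin{proof}
We first find a circuit containing $p$ and two of the $x_i$. We may assume that $p\notin C'$. Let $K$ be a base of $(C-p)\setminus C'$ in $L/C'$. In $L/K$ the set $C'$ is a circuit spanning $p$. Moreover $p$ is not a loop there, since otherwise $K=C-p$ and $x_1$ would be a loop too. So $C'$ splits into two sets, each forming a circuit of $L/K$ with $p$. One of them contains two of the $x_i$, and we lift that circuit.

It now suffices to prove the following by induction on $|C|$: if $C$ spans distinct edges $x,x'\notin C$, and a circuit $C'$ contains $p$, $x$ and $x'$, then some circuit contains $p$, $q$ and one of $x,x'$. Suppose not. Then $q\notin C'$. By induction, for $e\in C-p-q$ no circuit of $L/e$ contains $p$, $x$ and $x'$. So every such $e$ lies outside $C'$ and is spanned by $C'$. It follows that $q$ is spanned by $C'$ as well.

For $e\in C-p$, let $S_e\subseteq C'-p$ be such that $S_e+e$ is a cycle. For $e\neq q$ the set $C'\setminus S_e$ is a circuit of $L/e$, so $S_e$ contains $x$ or $x'$. Since $C'+S_q+q$ is a circuit through $p$ and $q$, the set $S_q$ contains both $x$ and $x'$.

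Let $e\neq q$, and consider the cycle $C'+(S_e+e)+(S_q+q)$. It contains $p$ and $q$ and includes $S_e\cap S_q$. If neither of $S_e$ and $S_q$ includes the other, then it is a circuit. Indeed, any cycle in it is a sum of some of the three summands, and must use all or none of them in order to avoid $S_e\setminus S_q$ and $S_q\setminus S_e$. So $S_e$ and $S_q$ are nested.

Let $I$ be the set of those $e\in C-p-q$ with $S_e\supseteq S_q$. We have $C=C'+\sum_{e\in C-p}(S_e+e)$. Hence the cycle $C'+\sum_{e\in I}(S_e+e)$ meets $C'\setminus S_q$ only in $p$, and it includes or avoids $S_q$. So one of $I+p$ and $I+p+q$ is a cycle, which forces $I=C-p-q$. Thus every $S_e$ contains both $x$ and $x'$, and every cycle in $C\cup C'$ contains both or neither. But $C+x$ includes a circuit through $x$, a contradiction.
\end{proof}

Let $D$ be a cocircuit of $L$, let $H=E\setminus D$, and let $t_1,t_2,t_3\in D$ be distinct edges, called \emph{terminals}. For any base $s$ of $H$, the set $s+t_1+t_2+t_3$ includes exactly three circuits. They have the form $L_i+L_j$ for disjoint sets $L_i\ni t_i$, which we call the \emph{legs} of $s$. For each $e\notin s$ we define a set $[e]$ with $e\in[e]\subseteq s+e$ as follows:
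\begin{itemize}
\item $[t_i]=L_i$;
\item for $e\in H$, the set $[e]$ is the fundamental circuit of $e$;
\item for a non-terminal $e\in D$, the set $[e]$ is the one for which $[e]+L_1$ is a cycle.
\end{itemize}
The cycles of $L$ are precisely the sums $\sum_{e\in I}[e]$ with $I\subseteq E\setminus s$ and $|I\cap D|$ even. Note that these definitions are symmetric in the terminals.

Let $y\in D$ be a non-terminal. Then
\begin{equation}\label{twolegs}
\text{$[y]+L_1+L_2+L_3$ is a circuit if and only if $[y]$ meets at least two legs.}
\end{equation}
For if $[y]$ meets two legs, then a cycle in this set must use all or none of $[y]$ and those two legs, and the parity condition deals with the third leg. If $[y]$ avoids two legs, then their union is a smaller cycle.

\begin{lem}\label{four}
In this situation, suppose that $N=L|(H+t_1+t_2+t_3)$ is connected. If some circuit contains all three terminals, then some circuit contains them and exactly one other edge of $D$.
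\end{lem}

\begin{proof}
Take a counterexample with as few edges as possible. Every circuit through the terminals includes $D$, since otherwise we could delete an edge of $D$. Fix such a circuit $C$. By \eqref{twolegs}, for every base of $H$ and every non-terminal $y\in D$, the set $[y]$ meets at most one leg.

Given a base $s$ of $H$, call a colouring of $E$ with colours $1,2,3$ \emph{good} if each $t_i$ has colour $i$ and, for each $e\in C\setminus s$, all edges of $[e]\setminus C$ have the colour of $e$. There is no good colouring. To see this, let $u_i$ be the sum of the $[e]$ over all $e\in C\setminus s$ of colour $i$. Then $u_1+u_2+u_3=C$, so goodness gives $u_i\subseteq C$ for each $i$. As $|D|$ is even, some $u_i$ meets $D$ evenly and hence is a cycle. It contains exactly one terminal, so it is a nonempty proper subset of $C$, which is impossible.

Let $s_0$ be a base of $H$ including $C\cap H$. If $s_0=H$, then the legs cover $H$ because $N$ is connected. Then we get a good colouring by giving $L_i$ the colour $i$ and giving each non-terminal $y\in D$ the colour of the leg met by $[y]$, if there is one. So $s_0\neq H$.

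As $N$ is connected, we can order $H\setminus s_0$ so that each fundamental circuit meets a leg or an earlier fundamental circuit. Let $h$ be the last edge in this order, and note that $h\notin C$. Let $\Sigma$ consist of those edges of $[h]$ that lie in no leg and in no earlier fundamental circuit. Then $h\in\Sigma$, every cycle of $N$ includes or avoids $\Sigma$, and $N\backslash\Sigma$ is connected. Call $y\in D$ \emph{tied} if it is not spanned by $(H\setminus\Sigma)+t_i$. This does not depend on $i$, since the legs of $s_0$ avoid $\Sigma$.

We claim that all but at most one of the non-terminals in $D$ are tied. Let $L'=L\backslash(\Sigma\setminus C)$, and let $D'\subseteq D$ be a cocircuit of $L'$ containing $t_1$. Any other edge of $D$ that is not tied lies in a circuit of $L'$ meeting $D$ only in that edge and $t_1$. So it lies in $D'$. In particular $D'$ contains the terminals.

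Delete the non-terminals of $D'$ from $L'$. The resulting matroid includes the connected matroid $N\backslash\Sigma$, and all its other edges lie in $C$. So its other components are coloops. Contracting these in $L'$ gives a smaller matroid satisfying the hypotheses of the lemma, with the cocircuit $D'$. Hence some circuit of that matroid contains the terminals and meets $D'$ in exactly four edges. A lift of it to $L$ includes $D$, so $|D'|=4$. This proves the claim.

Some circuit of $N$ contains $h$ and a terminal, so some base of $H$ has $h$ in a leg. Among such bases choose $s$ with $|s\cap C|$ maximal, and number the terminals so that $h\in L_1$. Then $\Sigma\subseteq L_1$. We make two observations.
\begin{itemize}
\item[(a)] For $e\in(C\cap H)\setminus s$ we have $[e]\setminus C\subseteq L_1$. Otherwise pick $f\in[e]\setminus(C\cup L_1)$. One of the circuits $L_1+L_2$ and $L_1+L_3$ avoids $f$. So $h$ lies in a leg of $s-f+e$, contradicting maximality.
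\item[(b)] If $y$ is tied, then for every base with the same legs as $s$ the set $[y]$ avoids $L_2\cup L_3$. Indeed, it must meet $\Sigma\subseteq L_1$, since otherwise the cycle $[y]+L_2$ would show that $y$ is not tied.
\end{itemize}

Colour $L_2$ with $2$, $L_3$ with $3$ and everything else with $1$. This colouring is not good. So by (a) and (b) there is a non-terminal $y_0\in D$ which is not tied, and $[y_0]$ meets $L_2$, say. All other non-terminals in $D$ are tied. Recolour $[y_0]$ with $2$. The colouring is still not good, so there are a tied $y$ and an edge $f\in[y]\cap[y_0]$. This edge lies in no leg.

As $N$ is connected, there is a sequence $h_1,\ldots,h_r$ in $H\setminus s$ such that $f\in[h_1]$, each $[h_j]$ meets the next, and $[h_r]$ meets a leg. Take a shortest one. Put $f_1=f$ and choose $f_j\in[h_{j-1}]\cap[h_j]$ for $j\geq2$. No $f_j$ lies in a leg, or in any $[h_i]$ with $i\notin\{j-1,j\}$, and only $[h_r]$ meets a leg. Let $\gamma\neq\emptyset$ be the intersection of $[h_r]$ with the union of the legs.

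Let $y'$ be $y$ or $y_0$, and let $i$ be largest with $f_i\in[y']$. Replacing $f_i,\ldots,f_r$ by $h_i,\ldots,h_r$ in $s$ gives a base with the same legs, for which $[y']$ becomes $[y']+[h_i]+\dots+[h_r]$. So the intersection of $[y']$ with the legs changes by exactly $\gamma$. For $y'=y$, observation (b) now gives $\gamma\subseteq L_1$. But then for $y'=y_0$ the new set meets both $L_1$ and $L_2$, a contradiction.
\end{proof}

We shall use Lemma \ref{four} in the following form.

\begin{cor}\label{piece}
Let $C$ be a spanning circuit of $L$ containing distinct edges $p$ and $q$, and let $x\notin C$. Suppose that some circuit includes $(E\setminus C)+p+q$. Let $H$ be the hyperplane spanned by $C-p-q$. Then $H$ has a base $s$ such that, with $P$ the circuit in $s+p+q$, one of the following holds.
\begin{enumerate}
\item There is a cycle $w$ which avoids $p$ and $q$, meets $P$ and has $x\in w\setminus P$, such that the only nonempty cycles in $P\cup w$ are $P$, $w$ and $P+w$.
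\item There are edges $a,a'\in s$ and $y\notin C$ such that the six edges $p,q,a,a',x,y$ are distinct, and the intersections of this set of six edges with the cycles in $s+p+q+x+y$ form the space spanned by $\{p,q,a,a'\}$, $\{p,a,x\}$ and $\{p,a',y\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Note that $L$ has no loops. If $x\in H$, then (1) holds with $s=C-p-q$ and $w$ the fundamental circuit of $x$.

Otherwise, apply Lemma \ref{four} with $(t_1,t_2,t_3)=(p,q,x)$. Here $N$ is connected, since it is loopless and has a spanning circuit. We obtain a circuit whose edges outside $H$ are $p$, $q$, $x$ and one further edge $y$. Extend its intersection with $H$ to a base $s$ of $H$. Then $P=L_1+L_2$, and $[y]$ meets two legs by \eqref{twolegs}.

If one of these legs is $L_3$, put $w=[y]+L_3$. Then $P\cup w$ avoids $[y]\cap L_3$, so every cycle in it uses both or neither of $[y]$ and $L_3$. Thus (1) holds. Otherwise (2) holds for any $a\in[y]\cap L_1$ and $a'\in[y]\cap L_2$.
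\end{proof}

\section{Binary matroids}

\subsection{Chord systems}

\begin{dfn}
A \emph{chord system} is a matroid $N$ represented by a subspace of $\Fbb_2^E$, together with a spanning circuit $b$ and an edge $z\in b$, subject to the following conditions. For each \emph{chord} $x\in E\setminus b$, let the \emph{trace} $t_x$ be the subset of $b-z$ for which $\hat x=t_x+x$ is a circuit. We require that the traces are nonempty and distinct, and that each edge of $b$ lies in only finitely many of them.
\end{dfn}

By Lemma \ref{lf}, a binary scaffold with a choice of $z$ and $F$ gives a chord system $M/(F\cup(o\setminus b))$, with the same chords and traces. By Lemma \ref{approx}, every vector $u$ of a chord system satisfies
\begin{equation}\label{value}
u(a)=u(z)+\sum_{x\,:\,a\in t_x}u(x)\qquad\text{for all } a\in b .
\end{equation}

\begin{lem}\label{ladder}
Let $R$ be an infinite null set of chords in a chord system.
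\begin{enumerate}
\item For every chord $y$, the trace $t_y$ includes or avoids $t_x$ for all but finitely many $x\in R$.
\item There are $x_1,x_2,\ldots\in R$ with $t_{x_1}\supsetneq t_{x_2}\supsetneq\cdots$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note the following.
\begin{itemize}
\item[($*$)] There are no sequences $x_n\in R$ and $a_n\in b$ such that $a_n\in t_{x_m}$ if and only if $m=n$.
\end{itemize}
For otherwise, delete all other chords and apply Lemma \ref{elim} to $b$ and the vectors $\hat x_n$. We get a vector containing $z$ and no $a_n$. By \eqref{value} it contains every $x_n$, which is impossible as $R$ is null.

Suppose that (1) fails. Then there are distinct $x_n\in R-y$ and edges $e_n\in t_{x_n}\cap t_y$ and $e_n'\in t_{x_n}\setminus t_y$. Passing to a subsequence, we may assume that $e_n,e_n'\notin t_{x_m}$ for $m>n$. By Ramsey's theorem and ($*$), we may also assume that $e_n,e_n'\in t_{x_m}$ for $m\leq n$. Let $a_n$ be $e_n$ for even $n$ and $e_n'$ for odd $n$, and delete all chords except $y$ and the $x_n$.

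The vector $\hat x_n+\hat x_{n+1}$ contains $a_n$, but neither $y$ nor any other $a_m$. So Lemma \ref{elim}, applied to $\hat y$, gives a vector $u$ containing $y$ and no $a_n$. By \eqref{value} we have $0=u(a_n)+u(a_{n+1})=1+u(x_{n+1})$ for all $n$, a contradiction.

By (1) there is a sequence in $R$ in which each trace includes or avoids each later one. By Ramsey's theorem and ($*$), it has a subsequence as in (2).
\end{proof}

A \emph{ladder} is a sequence $(x_n)$ of chords which form a null set and whose traces $T_n=t_{x_n}$ are strictly decreasing. The $T_n$ have empty intersection. By Lemma \ref{ladder}(1), every trace either includes $T_n$ for all large $n$ or avoids $T_n$ for all large $n$. We call the chord \emph{long} in the first case and \emph{short} in the second.

Fix a ladder and a null set $R$ of chords. An \emph{$R$-passage of level $l$} is a circuit of $N/(b\setminus(T_l+z))$ which contains $z$, includes $T_n$ for all large $n$, and contains only finitely many chords, at least one of them in $R$. Lifting an $R$-passage gives an $R$-passage of any smaller level with the same chords. The next lemma is where $Q$ appears.

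\begin{lem}\label{passage}
Let $N$ be a chord system with a ladder and with no minor isomorphic to $Q$, and let $R$ be a null set of chords. Then there is a finite set $K$ of chords which, for all large $l$, meets every $R$-passage of level $l$.
\end{lem}

\begin{proof}
Suppose not. Put $g_0=z$. For $j=1,2,\ldots$ we choose an $R$-passage of level $l_j$, with chord set $S_j$, and a chord $r_j\in S_j\cap R$. We then choose $l_j'\geq l_j$ such that this passage includes $T_{l_j'}$ and each trace from $S_j$ includes or avoids $T_{l_j'}$. Pick $g_j\in T_{l_j'}$. Call two edges of $T_{l_j}$ equivalent if they lie in the same traces from $S_j$, and let $Z_j\subseteq T_{l_j}$ be a finite set that contains $g_j$ and meets every equivalence class. We can make these choices so that, for all $i<j$:
\begin{itemize}
\item $l_j\geq l_i'$ and $T_{l_j}$ avoids $Z_i$;
\item $S_j$ avoids $S_i$, and all traces from $S_j$ avoid $Z_i$.
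\end{itemize}
These properties are inherited by subsequences.

Let $M_j$ be the finite binary matroid on $\{g_{j-1}\}\cup Z_j\cup S_j$ whose cycle space is spanned by $Z_j+g_{j-1}$ and the sets $(t_x\cap Z_j)+x$ with $x\in S_j$. Our $j$th passage gives a circuit of $M_j$ including $S_j+g_{j-1}+g_j$, with $g_{j-1}$ in the role of $z$. Apply Corollary \ref{piece} to $M_j$, with $C=Z_j+g_{j-1}$ and $(p,q,x)=(g_{j-1},g_j,r_j)$, to obtain $s_j$ and $P_j$. Passing to a subsequence, we may assume that the same outcome holds for all $j$.

Let $N'$ be obtained from $N$ by deleting all chords outside the $S_j$ and contracting all edges of $b-z$ outside the $Z_j$. For $a\in Z_j$, each trace from an earlier $S_i$ contains both or neither of $a$ and $g_{j-1}$, and each trace from a later $S_i$ contains neither. So in $N'$ the equations \eqref{value} are equivalent to
\[
u(a)=u(g_{j-1})+\sum_{x\in S_j,\ a\in t_x}u(x)\qquad(j\geq1,\ a\in Z_j).
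\]
Consequently, every vector of $N'$ meets each $E(M_j)$ in a cycle of $M_j$. Conversely, a set that meets each $E(M_j)$ in a cycle is a vector of $N'$, provided that it contains only finitely many chords. In particular, every cycle of $M_j$ avoiding $g_{j-1}$ and $g_j$ is a vector of $N'$.

It follows that $s_j$ spans $Z_j-g_j$ in $N'$. So the union of the sets $s_j+g_j$ with $j\geq1$ spans all the $Z_j$, and hence spans $z$. A vector witnessing this meets $E(M_j)$ in $P_j$ for every $j$, by induction on $j$. Thus $P=\bigcup_jP_j$ is a vector of $N'$.

Suppose first that outcome (1) holds, with cycles $w_j$. Pick $a_j\in P_j\cap w_j$, and restrict $N'$ to $\bigcup_j(P_j\cup w_j)$. By Lemma \ref{elim} there is a vector containing $z$ and no $a_j$. By induction it meets $E(M_j)$ in $P_j+w_j$ for every $j$. So it contains every $r_j$, which is impossible as $R$ is null.

So outcome (2) holds, with edges $a_j$, $a_j'$ and $y_j$. Restrict $N'$ to the union of the sets $s_j+g_{j-1}+g_j+r_j+y_j$, and contract everything except $z$ and the edges $a_j,a_j',r_j,y_j$. Identify these with the edges $z$ and $a_j,a_j',x_j,y_j$ of the graph $G$ from Section 3, and call the resulting minor $N''$. If we think of $g_j$ as an edge $u_jv_j$, then the space in outcome (2) is the cycle space of the complete graph on $\{u_{j-1},v_{j-1},u_j,v_j\}$. So every vector of $N''$ has even degree at each vertex of $G$.

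Since $R$ is null, a nonempty vector of $N''$ therefore includes a finite cycle of $G$, or a double ray with only finitely many of the $x_j$. Such a double ray has only finitely many crossing edges. So every dependent set of $N''$ is dependent in $Q$.

Conversely, $P$ shows that the set of non-crossing edges is a vector of $N''$. Take a cycle of $M_j$ with intersection $\{p,a,x\}$ or $\{p,a',y\}$ as in outcome (2). Its union with $P_1\cup\dots\cup P_{j-1}$ is a vector of $N'$. So for each crossing edge, $N''$ has a vector containing it and no other crossing edge. These vectors, together with the set of non-crossing edges, span all edge sets of $G$ with even degrees and finitely many crossing edges. So every circuit of $Q$ is dependent in $N''$. Thus $N''\cong Q$, a contradiction.
\end{proof}

To apply this lemma we have to find passages that lie far out along the ladder. The following separation property will allow us to do so.

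\begin{lem}\label{separate}
Let $N$ be a chord system with a ladder and with no minor isomorphic to $Q$. Then there is an $m$ such that for each $l>m$ there is a finite set $K$ of chords for which no component of $N\backslash(K+z)$ meets both $T_m\setminus T_l$ and $T_{l+1}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{passage} to $R=\{x_1,x_2,\ldots\}$. We get a finite set $K_0$ and a level $m_0$ such that $K_0$ meets every $R$-passage of level $m_0$, and $x_n\notin K_0$ for $n\geq m_0$. Write $T=T_{m_0}$. For $n>m_0$ pick $d_n\in T_n\setminus T_{n+1}$, and let $K_n$ consist of $K_0$ and the finitely many chords whose traces contain $d_n$.

\medskip
\noindent\textbf{Claim 1.} \emph{For $n>m_0$ there are no chords $y_1,\ldots,y_r\notin K_n$ such that each of the sets $T\setminus T_n,\ t_{y_1},\ \ldots,\ t_{y_r},\ T_{n+1}$ meets the next inside $T$.}

\smallskip
Suppose there are. As $x_{n+1}$ is long and not in $K_n$, there is then a shortest sequence $y_1,\ldots,y_r\notin K_n$ such that $y_r$ is long and each of $T\setminus T_n,t_{y_1},\ldots,t_{y_r}$ meets the next inside $T$. In $N/(b\setminus(T+z))$, consider the base $T+z-d_n$ and the fundamental circuits
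\[
(T\setminus T_n)+z+x_n,\quad (t_{y_1}\cap T)+y_1,\quad\ldots,\quad(t_{y_r}\cap T)+y_r .
\]
Two of these meet precisely when they are consecutive. A vector in their sum is a sum of some of them, and must use both or neither of any two consecutive ones. So their sum is a circuit. Only $y_r$ is long among the $y_i$, so this circuit is an $R$-passage of level $m_0$ avoiding $K_0$. This contradiction proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} \emph{For all large $n$, no trace of a short chord meets both $b\setminus T$ and $T_n$.}

\smallskip
Suppose not. For $j=0,1,2,\ldots$ choose $n_j>m_0$, a short chord $y_j$, and edges $e_j\in t_{y_j}\setminus T$ and $a_j\in t_{y_j}\cap T_{n_j+1}$, in such a way that:
\begin{itemize}
\item the $n_j$ are increasing, and $T_{n_j}$ avoids $t_{y_i}$ for $i<j$;
\item $t_{y_j}$ avoids $e_i$ and $a_i$ for $i<j$, and avoids $d_{n_i}$ for $i\leq j$.
\end{itemize}
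This is possible because each edge lies in finitely many traces and each short trace avoids some $T_n$. Then $a_j$ lies in $t_{y_i}$ only for $i=j$, and $d_{n_j}$ lies in no $t_{y_i}$. By Ramsey's theorem we may assume one of the following.
\begin{itemize}
\item[(i)] $e_j\in t_{y_i}$ if and only if $i=j$. In this case let $A_0$ be the set of all $e_j$.
\item[(ii)] $e_j\in t_{y_i}$ if and only if $i\leq j$. In this case let $A_0=\{e_j\mid j\text{ even}\}$.
\end{itemize}
Let $J=\{2,4,6,\ldots\}$. We first find a vector $u$ that contains $z$ and whose chords are precisely the $y_j$. For this, work in the restriction to $b$ and the $y_j$. In case (i), apply Lemma \ref{elim} to $b$ and $A_0$, using the vectors $\hat y_j$. In case (ii), apply it to $b+\hat y_0$ and $A_0\cup\{a_j\mid j\in J\}$, using the vectors $\hat y_{j-1}+\hat y_j$ for $j\in J$. In both cases \eqref{value} shows that the resulting vector $u$ contains every $y_j$. Hence it avoids every $a_j$ and contains every $d_{n_j}$.

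Now also allow the chords $x_{n_j}$ and $x_{n_j+1}$ for $j\in J$. Put
\[
A=A_0\cup\{a_j\mid j\geq0\}\cup\{d_{n_j}\mid j\in J\}.
\]
For $j\in J$ the vector $\hat x_{n_j}+\hat x_{n_j+1}$ meets $A+z$ only in $d_{n_j}$. So Lemma \ref{elim}, applied to $u$, gives a vector $u'$ that contains $z$ and avoids $A$. Equation \eqref{value} at $e_0$ gives $y_0\in u'$. For each $j\in J$ in turn, the same equation at $a_{j-1}$, $e_j$, $d_{n_j}$ and $a_j$ shows successively that $u'$ contains $y_{j-1}$, $y_j$, $x_{n_j}$ and $x_{n_j+1}$. This is impossible, since $R$ is null. So Claim 2 holds.

\medskip
Choose $m\geq m_0+2$ such that Claim 2 holds for $n=m-1$. Given $l>m$, put $K=K_{m-1}\cup K_l$. Suppose that a component of $N\backslash(K+z)$ meets both $T_m\setminus T_l$ and $T_{l+1}$. As $b-z$ is a base, there are chords $y_1,\ldots,y_r\notin K$ such that each of $T_m\setminus T_l,t_{y_1},\ldots,t_{y_r},T_{l+1}$ meets the next.

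By Claim 1 for $n=l$, some $t_{y_i}$ meets $b\setminus T$. Take $i$ minimal. By the same claim $t_{y_i}$ avoids $T_{l+1}$, so $y_i$ is short. By Claim 1 for $n=m-1$, applied to $y_i,\ldots,y_1$, the trace $t_{y_i}$ avoids $T\setminus T_{m-1}$. But it meets $T$, so it meets $T_{m-1}$. This contradicts Claim 2.
\end{proof}

\subsection{Finding null sets}

The next lemma extracts a null set from wildness. It is here that we use the rows again.

\begin{lem}\label{spine}
Let $(M,o,b)$ be a binary scaffold in which $b$ is a cocircuit, and let $P\subseteq b$ be infinite. Then there is a null set $R\subseteq E\setminus o$ with the following property. For every finite $K\subseteq E$ there are distinct $p_0,p_1,p_2,p_3\in P$, distinct $y_1,y_2,y_3\in R$, and circuits $w_1,w_2,w_3$ avoiding $K$, such that
\[
w_i\cap b=\{p_{i-1},p_i\}\quad\text{and}\quad w_i\cap\{y_1,y_2,y_3\}=\{y_i\}\qquad(i=1,2,3).
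\]
\end{lem}

\begin{proof}
Fix $z\in b$. The set $H+z$ is a base, and for $p\in P-z$ the fundamental circuit $o_p$ meets $b$ in $\{z,p\}$. Let $\hat o$ be the pointwise limit of the $o_p$ along a nonprincipal ultrafilter on $P-z$. Then $z\in\hat o\subseteq H+z$, so $\hat o$ is not a vector.

Call a set \emph{orthogonal} if it meets each vector in a finite set of even size. As $\hat o$ is not a thin dependence, some row $r$ is an orthogonal set for which $r\cap\hat o$ is infinite or of odd size. On the other hand, every finite orthogonal set meets $\hat o$ evenly, since $\hat o$ is a limit of vectors.

For any base $F$ of $M/o$ and any $e\in(o-z)\cup F$, the fundamental cocircuit $D_e$ is finite by Lemma \ref{lf}, and so is orthogonal by Lemma \ref{approx}. Adding finitely many sets $D_e$ with $e\in o-z$ to $r$, we may assume that $r\cap o\subseteq\{z\}$, and hence that $r\cap o=\emptyset$.

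Now choose $F$ so that $F\setminus r$ is a base of $(M/o)\backslash r$. Then the fundamental circuits of chords outside $r$ avoid $r$, so $D_f\subseteq r$ for all $f\in F\cap r$. Since $r$ meets each fundamental circuit finitely and evenly, each edge of $r$ lies in a finite odd number of these sets $D_f$. If $r\cap\hat o$ were finite, then
\[
|r\cap\hat o|\equiv\sum_{f\in F\cap r}|D_f\cap\hat o|\equiv0\pmod 2 .
\]
So the null set $R=r\cap\hat o$ is infinite.

Given $K$, choose $p_0$ such that $o_{p_0}$ agrees with $\hat o$ on $K$. For $i=1,2,3$, choose $y_i\in R$ outside $K\cup o_{p_0}\cup\dots\cup o_{p_{i-1}}$. Then choose a new $p_i$ such that $o_{p_i}$ agrees with $\hat o$ on $K\cup\{y_1,\ldots,y_i\}$. The vector $w_i=o_{p_{i-1}}+o_{p_i}$ is the unique circuit in $H+p_{i-1}+p_i$, and it has the required properties.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
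A matroid with a $Q$-minor is wild, because $Q$ is. Suppose for a contradiction that $M$ is a wild binary thin sums matroid with no $Q$-minor. By Lemma \ref{scaffold} we may assume that $(M,o,b)$ is a scaffold in which $b$ is a cocircuit. Fix $z\in b$.

\medskip
\noindent\emph{Step 1: a ladder.}
Using Lemma \ref{spine} repeatedly, we find an infinite null set $R_0\subseteq E\setminus o$ such that each of its edges lies in a circuit containing no other edge of $R_0$. Then $E\setminus R_0$ is spanning, so we can choose a base of $M/o$ avoiding $R_0$. By Lemma \ref{ladder}, the resulting chord system has a ladder $(x_n)$, with traces $T_n$. Let $c_n$ be the fundamental circuit of $x_n$ in $M$. By Lemma \ref{lf}, each edge lies in only finitely many $c_n$.

\medskip
\noindent\emph{Step 2: triples of null edges along the ladder.}
Let $P$ contain one edge from each $T_n\setminus T_{n+1}$, and let $R$ be given by Lemma \ref{spine}. For $j=1,2,\ldots$ we shall choose:
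\begin{itemize}
\item an index $n_j>n_{j-1}$;
\item circuits $w_{j,1},w_{j,2},w_{j,3}$ and a triple $Y_j=\{y_{j,1},y_{j,2},y_{j,3}\}\subseteq R$ as in Lemma \ref{spine};
\item two finite sets $A_j$ and $K_j$.
\end{itemize}
Let $S_j$ be the union of $o$ with all $c_{n_i}$, $w_{i,1}$, $w_{i,2}$ and $w_{i,3}$ for $i\leq j$. Put $C_j=w_{j,1}+w_{j,2}+w_{j,3}$. This vector includes $Y_j$ and has exactly two edges in $b$.

At stage $j$, choose $c_{n_j}$ to avoid the finite sets $A_i$, $K_i$ and $R\cap S_i$ for all $i<j$. Choose the three circuits to avoid these same sets, as well as $R\cap c_{n_j}$ and $P\setminus T_j$.

The only vectors avoiding $b\setminus C_j$ are $\emptyset$ and $C_j$. The vectors included in $S_j$ form a compact set. So there is a finite $A_j\subseteq b\setminus C_j$ such that every vector in $S_j$ that avoids $A_j$ includes or avoids $Y_j$. Extend a base of $(M|S_j)/o$ to a base of $M/o$. Let $K_j$ be the set of those chords for this base which lie outside $S_j$ and whose fundamental circuits meet $A_j\cup Y_j$. It is finite by Lemma \ref{lf}. By Lemma \ref{approx}, every vector avoiding $K_j$ agrees on $A_j\cup Y_j$ with a vector in $S_j$. This completes stage $j$.

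Replace $M$ by its restriction to $\bigcup_jS_j$, which avoids every $K_j$. Then $(M,o,b)$ is still a scaffold, though $b$ need no longer be a cocircuit. We have:
\begin{itemize}
\item[($\dagger$)] every vector of $M$ that avoids $A_j$ includes or avoids $Y_j$.
\end{itemize}
Replace the ladder by its subsequence $(x_{n_j})$, keeping the notation $x_n$, $T_n$ and $c_n$. For each $l$, the three circuits of stage $j$ meet $b$ only inside $T_l$ when $j$ is large.

Let $Y=\bigcup_jY_j$. This null set avoids $o$ and all the $c_n$, and $w_{j,i}\cap Y=\{y_{j,i}\}$. So $E\setminus Y$ is spanning. Hence there is a base $F$ of $M/o$ that avoids $Y$ and includes all the sets $c_n\setminus(o+x_n)$. Let $N$ be the resulting chord system. The sequence $(x_n)$ is a ladder in $N$, with traces $T_n$. Let $m$ be given by Lemma \ref{separate}.

\medskip
\noindent\emph{Step 3: a second chord system.}
Let $M'=M\backslash(b\setminus T_m)$. Then $(M',c_m,T_m)$ is a scaffold, and we pick $z'\in T_m\setminus T_{m+1}$. Discard from $Y$ the finitely many triples whose circuits meet $b\setminus T_m$. Then $E(M')\setminus Y$ spans $M'$.

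The set $(F\cup(o\setminus b))\setminus c_m$ is independent in $M'/c_m$, because $c_m$ is a fundamental circuit of $(o-z)\cup F$. Extend it to a base $F'$ of $M'/c_m$ that avoids $Y$. The resulting chord system $N'$ is a minor of $N$ with spanning circuit $T_m$. All edges of $Y$ are chords of $N'$, and $(x_n)_{n>m}$ is a ladder in $N'$ with traces $T_n$.

By Lemma \ref{passage} there are $l>m$ and a finite set $K'$ of chords meeting every $Y$-passage of level $l$ in $N'$. Let $K$ be given by Lemma \ref{separate} for $N$ and this $l$. We shall find a $Y$-passage of level $l$ that avoids $K'$.

\medskip
\noindent\emph{Step 4: the passage.}
For a chord $x$ of $N'$, let $c_x'$ be its fundamental circuit in $M'$ with respect to $(c_m-z')\cup F'$. Its image in $N$ is a circuit avoiding $z$. By Lemma \ref{lf}, applied to the second scaffold, only finitely many $c_x'$ meet $K$. Let $K''$ consist of the corresponding chords $x$ together with $K\cup K'$.

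Choose $j<j'$ such that $C_j\cap K''=C_{j'}\cap K''$, with $j$ so large that the circuits of stages $j$ and $j'$ meet $b$ only inside $T_{l+1}$. The vector $C_j+C_{j'}$ includes $Y_j$ and avoids $A_j\cup K''$. Its image in $N$ includes a circuit $C$ of $N$ through $y_{j,1}$. The chords of $N$ are independent, so $C$ meets $b$, and it does so only inside $T_{l+1}$.

Let $S^*$ be the set of chords of $N'$ that lie in $C$. For $x\in S^*$, both $C$ and the image of $c_x'$ are circuits of $N\backslash(K+z)$ containing $x$. So they lie in one component, which meets $T_{l+1}$ and therefore avoids $T_m\setminus T_l$. Thus the trace in $N'$ of every chord in $S^*$ is included in $T_l$.

The image of $C$ in $N'$ is a vector in $T_m\cup S^*$ that contains $y_{j,1}$ and avoids $A_j$. By Lemma \ref{approx} there is such a vector whose set $S\subseteq S^*$ of chords is finite. It includes a circuit through $y_{j,1}$. By ($\dagger$), applied to a lift, this circuit includes $Y_j$.

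Choose $n\geq l$ such that each trace from $S$ includes or avoids $T_n$, and pick $g\in T_n$. The matroid $N'|(T_m\cup S)$ is a series extension of a finite binary matroid. So by Lemma \ref{three} it has a circuit containing $z'$, $g$ and an edge of $Y_j$. In this matroid all edges of $T_n$ are in series with $g$, and all edges of $T_m\setminus T_l$ are in series with $z'$. Contracting $T_m\setminus(T_l+z')$ therefore turns this circuit into a $Y$-passage of level $l$. It avoids $K'$, which is the desired contradiction.
\end{proof}

Combining our results with the characterisations of binary tame matroids in \cite[Theorem 3.1]{BC}, we obtain the following.

\begin{cor}
For a binary thin sums matroid $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is tame.
\item $M$ has no minor isomorphic to $Q$.
\item Every minor of $M$ is a binary thin sums matroid.
\item Every circuit of $M$ meets every cocircuit in a finite set of even size.
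\end{enumerate}
\end{cor}

The results of Section 4 hold over all finite fields, but those of Section 5 use the binary structure in an essential way. Over larger fields we expect at least one further obstruction, built from a ray of copies of $U_{2,4}$ in the way that $Q$ is built from copies of $K_4$.

\begin{oque}
Let $k$ be a finite field with more than two elements. Is there a finite list of wild matroids such that every wild thin sums matroid over $k$ has one of them as a minor?
\end{oque}

\end{document}
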